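\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,total={6in,8.5in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{ThmA}{Theorem 5.1}
\newtheorem*{CorA}{Corollary 5.2}
\newtheorem*{ThmB}{Theorem 6.1}
\def\R{\mathbb{R}}
\def\tM{\widetilde M}

\begin{document}
\title{Thermostats, flat metrics and Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the periods and the multipliers of the Anosov thermostats that Mettler and Paternain associate to a holomorphic differential of degree $m\geqslant2$. Up to an error which stays bounded however large the differential is, they are polygonal lengths in the flat cone metric of the differential. We deduce that the logarithms of the unstable and stable multipliers are asymptotically proportional to the odd and even simple root lengths of the corresponding cyclic Hitchin representation. We also find the exact range of the entropy production.
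\end{abstract}

\maketitle

\section{Introduction}

We determine the large scale behaviour of a family of Anosov flows on the unit tangent bundle $SM$ of a closed oriented surface $M$ of negative Euler characteristic. Let $g_0$ be a hyperbolic metric on $M$ and $A$ a holomorphic differential of degree $m\geqslant2$. There is a unique metric $g$ conformal to $g_0$ with
\begin{equation}\label{eq:vortex}
K_g=-1+(m-1)|A|_g^2 .
\end{equation}
Let $X,V$ be the geodesic and vertical vector fields of $g$, and put $a(v)=\operatorname{Im}A(v,\dots,v)$. Mettler and Paternain \cite{MP} proved that the thermostat $F=X+aV$ is Anosov, and that it preserves a volume only if $A=0$. The same data define a Hitchin representation \cite{Hit}. Near the Fuchsian locus, Potrie and Sambarino \cite{PS} attach to such a representation Anosov flows whose expansion along closed orbits is given by the simple roots. It is asked in \cite{MP}, with the quartic and sextic cases in mind, how the two kinds of flows are related. We answer this to leading order for large differentials, in every degree.

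Each nontrivial free homotopy class $\gamma$ on $M$ contains the projection of one closed orbit. We write $T(\gamma)$ for its period and $e^{\chi^u(\gamma)}$, $e^{-\chi^s(\gamma)}$ for its multipliers. We compare these numbers with the flat cone metric
\[
g_A=|q|^{2/m},\qquad q=\sqrt{m-1}\,A .
\]
Away from the zeros, $A(v,\dots,v)$ is real on $2m$ rays of each tangent plane, and it is alternately positive and negative on them. A vector $v$ lies between two adjacent rays, so
\[
v=R(v)\,e_++S(v)\,e_-,\qquad R(v),S(v)\geqslant0,
\]
where $e_+$ and $e_-$ are the $g_A$-unit vectors on the positive and the negative ray. Let $R(\gamma)$ and $S(\gamma)$ be the integrals of $R$ and $S$ over a closed $g_A$-geodesic in $\gamma$. These are finite sums of elementary terms, one for each saddle connection. Let $|\gamma|_0$ be the $g_0$-length of $\gamma$. Our main result is:

\begin{ThmA}
For every $m\geqslant2$ and every compact subset $\mathcal C$ of Teichm\"uller space there is a constant $C$ such that
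\[
\bigl|T(\gamma)-R(\gamma)-S(\gamma)\bigr|
+\Bigl|\chi^u(\gamma)-\frac{m\,R(\gamma)}{\sqrt{m-1}}\Bigr|
+\Bigl|\chi^s(\gamma)-\frac{m\,S(\gamma)}{\sqrt{m-1}}\Bigr|
\leqslant C\,|\gamma|_0
\]
for all $g_0\in\mathcal C$, all holomorphic differentials $A$ of degree $m$ and all $\gamma$.
\end{ThmA}

The constant does not depend on $A$, and the zeros of $A$ may be multiple or collide. Along the ray $t^mA$ the main terms grow linearly in $t$, so the relative error is $O(1/t)$, uniformly over all closed orbits.

The estimate also shows how dissipative the flows can be. The \emph{entropy production} is $e=-\int\operatorname{div}F\,d\mu$, where $\mu$ is the SRB measure. Let $h_A$ be the exponential growth rate in $x$ of the number of $\gamma$ with $R(\gamma)+S(\gamma)\leqslant x$.

\begin{CorA}
Let $A\neq0$. As $t\to\infty$, the thermostat of $t^mA$ satisfies
\[
h_{\rm top}=\frac{h_A}{t}+O(t^{-2}),\qquad e=\frac m{\sqrt{m-1}}+O(t^{-1}).
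\]
For $t\geqslant0$ the values of $e$ fill exactly the interval $[0,m/\sqrt{m-1})$.
\end{CorA}

We then turn to the Hitchin component. Let $\phi$ be the Higgs field of rank $m$ in the Hitchin section for which the eigenvalues of $-\phi$ are the $m$-th roots of $q$. Let $\lambda^t_1(\gamma)>\dots>\lambda^t_m(\gamma)$ be the logarithms of the moduli of the eigenvalues of parallel transport around $\gamma$, for the flat connection determined by $t\phi$. Write $\chi^u_t,\chi^s_t$ for the data of the thermostat of $t^mA$.

\begin{ThmB}
Let $A\neq0$. For every $\gamma$ and $1\leqslant j<m$ we have, as $t\to\infty$,
\[
\lambda^t_j(\gamma)-\lambda^t_{j+1}(\gamma)
=\frac{4\sqrt{m-1}}{m}\sin\frac\pi m\,\sin\frac{j\pi}m\cdot
\begin{cases}\chi^u_t(\gamma)+o(t),& j\text{ odd},\\ \chi^s_t(\gamma)+o(t),& j\text{ even}.\end{cases}
\]
If $m$ is even, the same holds for $j<m/2$ and the Hitchin Higgs field of rank $m+1$ having $0$ as an additional eigenvalue.
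\end{ThmB}

This covers $\mathrm{PSp}(4,\R)$, with $m=4$, and $\mathrm G_{2,0}$, with $m=6$. In both cases one simple root corresponds to the unstable multiplier and the other to the stable one. The comparison is only asymptotic. We do not obtain an orbit equivalence, and we do not settle whether the multipliers determine $(g_0,A)$ exactly when $m\geqslant4$.

For $m=2$ and $m=3$ the leading terms in Theorem~\ref{thm:main} can be read off from earlier work, because the multipliers then come from linear representations. For $m=2$, Ceki\'c and Paternain \cite{CP} identify $\chi^u$ and $\chi^s$ with the lengths in two hyperbolic metrics, whose degeneration was described by Wolf \cite{Wolf}. For $m=3$ the thermostat is a time change of a Hilbert geodesic flow, and the limit along rays is due to Loftin, Tamburelli and Wolf \cite{LTW}. Reid \cite{Reid} expressed it by a triangular Finsler metric. Polygonal Finsler metrics in every degree, and the families of straight lines that compute their lengths, are studied by Pozzetti and Shi \cite{PShi}.

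For $m\geqslant4$ there is no such linear description to start from, and we work with the flow itself. Where $g$ is nearly flat, the direction of an orbit is repelled by the positive rays and attracted by the negative ones. A closed orbit is therefore a staircase, which need not stay near the flat geodesic. We show that it seldom crosses a line parallel to one of the rays more than once, and that this suffices to determine $R$ and $S$. The tools are a Poincar\'e--Bendixson argument on the weak stable and unstable leaves and a quasi-geodesic estimate whose constant depends only on $m$.

Theorem~\ref{thm:hitchin} also needs the growth rates of the eigenvalues of the Hitchin representation. Along paths avoiding the zeros these are given by the WKB formula \cite{KNPS,CL,Moc}. For arbitrary closed curves they were found in \cite{LTW} in rank $3$ and by Ma \cite{Ma} in rank $4$. We include a short proof for all ranks, based on the positivity of cross ratios \cite{MZ}.

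\section{Preliminaries on vortex thermostats}

We use the frame $X,H,V$ of $SM$ and its dual $\omega_1,\omega_2,\psi$ as in \cite{MP}, and $J$ denotes rotation by $\pi/2$. Put
\[
c=\frac1{\sqrt{m-1}},\qquad \kappa=-K_g,\qquad A(v,\dots,v)=b+ia\quad\text{for } v\in SM .
\]
Then $Va=mb$, $Vb=-ma$, $\operatorname{div}F=mb$ and
\begin{equation}\label{eq:ab}
a^2+b^2=|A|_g^2=c^2(1-\kappa).
\end{equation}
In Sections 2 to 4, the constants $C$ and those implied by $O(\cdot)$ depend only on $m$.

We recall the following from \cite[Sections 2.1 and 5.1]{MP}. We have $0<\kappa\leqslant1$. The flow is Anosov, and its weak bundles are spanned by $F$ and $H+r^{u,s}V$. The continuous functions $h^{u,s}=r^{u,s}-b$ satisfy $h^s<0<h^u$ and
\begin{equation}\label{eq:ric}
Fh=1-h^2+(m-2)bh .
\end{equation}
A vector $xF+y(H+rV)$ in a weak bundle evolves by $\dot x=ay$ and $\dot y=ry$. In particular $\chi^u=\int r^u$ and $\chi^s=-\int r^s$, integrated over the closed orbit. All the flows of $sA$, $0\leqslant s\leqslant1$, are Anosov. By structural stability, their closed orbits are indexed by free homotopy classes just as the closed geodesics of $g_0$ are.

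We also call the projection $\sigma$ of an orbit to the universal cover $\tM$ an orbit. It has unit speed for $g$. The weak leaves are smooth and transverse to the circle fibres, so their lifts project diffeomorphically onto $\tM$. Hence $\sigma$ is an integral curve of two smooth unit vector fields $Y^u,Y^s$ on $\tM$, which satisfy
\begin{equation}\label{eq:Y}
\nabla_YY=a(Y)\,JY,\qquad \nabla_{JY}Y=r\,JY
\end{equation}
with $r=r^u$ and $r=r^s$ respectively.

\begin{Lemma}\label{lem:r}
We have $h^u\geqslant c$, $r^u\geqslant c\kappa/2$ and $r^s\leqslant0$.
\end{Lemma}

\begin{proof}
At a minimum of $h=h^u$ we have $Fh=0$. Since $|b|\leqslant c$, equation \eqref{eq:ric} gives $h^2+(m-2)ch\geqslant1$ there. Equality holds for $h=c$, so $h^u\geqslant c$. In the same way $h^s\leqslant-c$. Finally $|b|\leqslant c(1-\kappa/2)$ by \eqref{eq:ab}.
\end{proof}

\begin{Lemma}\label{lem:grad}
We have $|\nabla A|+|d\kappa|\leqslant C\kappa$.
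\end{Lemma}

\begin{proof}
Since $\tM$ is simply connected and $-1\leqslant K_g<0$, each point is the centre of a conformal disc of uniform size on which $g=e^{2u}|dz|^2$ with $|u|+|du|\leqslant C$. As $|A|\leqslant c$, the Cauchy estimates give $|\nabla A|+|d\kappa|\leqslant C$. This proves the claim where $\kappa\geqslant1/2$.

If $\kappa(x)<1/2$, then $\kappa\leqslant3/4$ on a disc of uniform size about $x$. On this disc $w=-\log(1-\kappa)$ is positive and comparable to $\kappa$. Holomorphicity gives $\Delta w=2m\kappa$, so $0\leqslant\Delta w\leqslant2mw$. The Harnack inequality and the interior gradient estimate yield $|dw|(x)\leqslant Cw(x)$. We conclude using $\nabla A=-\partial w\otimes A$.
\end{proof}

\section{Estimates along an orbit}

The function $a$ is the geodesic curvature of the orbits. We first bound its integral.

\begin{Lemma}\label{lem:total}
On any orbit segment, $\int|a|\leqslant C\bigl(1+\int\kappa\bigr)$. On a closed orbit, $\int|a|\leqslant C\int\kappa$.
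\end{Lemma}

\begin{proof}
Lemma~\ref{lem:grad} gives
\begin{equation}\label{eq:dots}
\dot a=mab+O(\kappa),\qquad \dot b=-ma^2+O(\kappa).
\end{equation}
Using \eqref{eq:ab}, we find almost everywhere
\[
\bigl(b|a|\bigr)^{\cdot}=m|a|(b^2-a^2)+O(\kappa)\geqslant mc^2|a|-2mc\,a^2-C\kappa .
\]
Thus the bounded function $b|a|-2cb$ has derivative at least $mc^2|a|-C\kappa$. Now integrate.
\end{proof}

\begin{Proposition}\label{prop:qg}
Every orbit satisfies $|\tau-\tau'|\leqslant C\,d_g(\sigma(\tau),\sigma(\tau'))$. In particular, orbits are embedded in $\tM$.
\end{Proposition}

\begin{proof}
The strong unstable bundle is spanned by $H+r^uV-kF$, where $k$ is continuous and is smooth along the weak unstable leaves. Its invariance means that $\dot k+r^uk=-a$. On such a leaf $\psi=a\omega_1+r^u\omega_2$, so the structure equations give
\[
d(\omega_1+k\omega_2)=(a+\dot k+r^uk)\,\omega_1\wedge\omega_2=0 .
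\]
We obtain a function on $\tM$ which increases at unit rate along $\sigma$ and whose gradient has norm $\sqrt{1+k^2}$. It remains to bound
\[
k(0)=-\int_{-\infty}^0a(\tau)\exp\Bigl(-\int_\tau^0r^u\Bigr)d\tau .
\]
Cut $(-\infty,0]$ into consecutive intervals on each of which $\int r^u=1$. On each of them $\int\kappa\leqslant2/c$ by Lemma~\ref{lem:r}, and so $\int|a|\leqslant C$ by Lemma~\ref{lem:total}. Therefore $|k|\leqslant C\sum_{j\geqslant0}e^{-j}$.
\end{proof}

\begin{Proposition}\label{prop:mult}
On a closed orbit,
\[
\chi^u=\frac m2\int(c+b)+O\Bigl(\int\kappa\Bigr),\qquad
\chi^s=\frac m2\int(c-b)+O\Bigl(\int\kappa\Bigr).
\]
\end{Proposition}

\begin{proof}
We compare $h^u$ with $h_0=\frac12\bigl(mc+(m-2)b\bigr)$. Since $(m-1)c^2=1$,
\[
1-h_0^2+(m-2)bh_0=\tfrac14(m-2)^2(b^2-c^2)=O(a^2+\kappa).
\]
By \eqref{eq:dots} also $\dot h_0=O(a^2+\kappa)$. Hence $\delta=h^u-h_0$ satisfies
\[
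\dot\delta=-\bigl(h^u+h_0-(m-2)b\bigr)\delta+O(a^2+\kappa).
\]
The bracket is at least $2c$. Integrating the derivative of $|\delta|$ over a period and using Lemma~\ref{lem:total}, we get $\int|\delta|\leqslant C\int\kappa$. The first formula follows because $b+h_0=\frac m2(c+b)$. The second follows from $\chi^u-\chi^s=\int\operatorname{div}F=m\int b$.
\end{proof}

\section{Orbits in the flat metric}

Assume $A\neq0$. The metric $g_A=(1-\kappa)^{1/m}g$ is flat away from the zeros, where it has cone angles greater than $2\pi$. Thus $(\tM,g_A)$ is a CAT(0) space, and we call its geodesics \emph{flat geodesics}. The $2m$ rays on which $A$ is real form $m$ \emph{special lines} in each tangent plane. The functions $R$ and $S$ are continuous, and they are linear on each sector between these lines. We set them to zero at the zeros of $A$.

If $\kappa=0$ and $a=0$, a unit vector has $(R,S)=(1,0)$ when $b=c$ and $(R,S)=(0,1)$ when $b=-c$. Hence on $SM$
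\[
R=\frac{c+b}{2c}+O(|a|+\kappa),\qquad S=\frac{c-b}{2c}+O(|a|+\kappa).
\]
Together with Lemma~\ref{lem:total} and Proposition~\ref{prop:mult}, this gives for a closed orbit $\sigma$
\begin{equation}\label{eq:onorbit}
\Bigl|T-\int(R+S)(\dot\sigma)\Bigr|+\Bigl|\chi^u-mc\int R(\dot\sigma)\Bigr|+\Bigl|\chi^s-mc\int S(\dot\sigma)\Bigr|\leqslant C\int_\sigma\kappa .
\end{equation}
Our task is to replace the orbit by the flat geodesic in these integrals.

\subsection{A first variation formula}
Let $L$ be $R$ or $S$. For $p,x\in\tM$, let $L(p,x)$ be the integral of $L$ along the flat geodesic from $p$ to $x$. Below, $\wedge$ denotes $g_A$-area, and $e$ runs over $g_A$-unit vectors, one on each special line.

\begin{Lemma}\label{lem:var}
The function $L(p,x)$ is Lipschitz for $g_A$ in each variable. Suppose that $x\neq p$ is not a zero of $A$, and that the flat geodesic from $p$ arrives at $x$ in the direction $w$. Then the one-sided derivative of $f=L(p,\cdot)$ along $v\in T_x\tM$ exists, and
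\begin{equation}\label{eq:var}
|D_vf-L(v)|\leqslant C\sum{}'\,|v\wedge e| .
\end{equation}
The sum is over the special lines that strictly separate $w$ from $v$.
\end{Lemma}

\begin{proof}
Consider points $x'$ near $x$ and weakly to the left of the geodesic. Let $p'$ be the last point of the geodesic at which the angle on the left exceeds $\pi$, or $p'=p$ if there is none. A thin triangle on the left of $[p',x]$ is Euclidean, and the geodesic from $p$ to $x'$ is $[p,p']\cup[p',x']$. In the coordinates of this triangle,
\[
f(x')=f(p')+L(x'-p').
\]
The same holds on the right. If $x$ is a zero, a nearby point is reached either in this way or through $x$. So $f$ is continuous with bounded directional derivatives, and hence is Lipschitz. The first variable is treated by reversing the geodesic.

The formula shows that $D_vf=L_0(v)$, where $L_0$ is the linear function agreeing with $L$ on a sector that contains $w+\varepsilon v$ for small $\varepsilon>0$. Rotate $w+\varepsilon v$ to $v$ through an angle of at most $\pi$. Each special line crossed on the way strictly separates $w$ from $v$. Crossing it changes the linear function representing $L$ by a bounded multiple of $\,\cdot\wedge e$. This proves \eqref{eq:var}.
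\end{proof}

Let $\gamma$ also denote the deck transformation. Comparing $p$ with a point on a flat axis of $\gamma$, we obtain
\begin{equation}\label{eq:stable}
L(\gamma)=\lim_{N\to\infty}\frac1NL(p,\gamma^Np)\qquad\text{for every }p\in\tM .
\end{equation}
In particular, $L(\gamma)$ does not depend on the choice of closed flat geodesic.

\subsection{Repeated crossings}
A \emph{leaf} is a complete flat geodesic in $\tM$ which avoids the zeros and is tangent to special lines. A leaf separates $\tM$, and a flat geodesic transverse to it meets it only once. Transverse $g_A$-width defines a measure $\nu$ on the set of unoriented leaves. Only countably many special trajectories meet a zero, so the crossings of a curve $\sigma$ with the leaves have density $\sum_e|\dot\sigma\wedge e|\,d\tau$.

Fix a compact orbit segment $\sigma$. Almost every leaf $\Lambda$ meets it transversally in a finite number $n(\Lambda)$ of points. We call the segment of $\Lambda$ between two consecutive such points a \emph{chord}.

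\begin{Lemma}\label{lem:chord}
There is $\eta\in(0,1/4)$, depending only on $m$, such that every chord $I$ has at least one of the following properties:
\begin{itemize}
\item[(i)] $\kappa\geqslant\eta$ at an endpoint of $I$;
\item[(ii)] at an endpoint, $\dot\sigma$ makes an angle of at most $\pi/2m$ with the line tangent to $I$;
\item[(iii)] $\int_I\kappa\,ds\geqslant\eta$, where $s$ is $g$-arclength.
\end{itemize}
\end{Lemma}

\begin{proof}
Suppose that (i) and (iii) fail. By Lemma~\ref{lem:grad} we have $\kappa\leqslant C\eta\leqslant1/2$ on $I$, provided $\eta$ is small. Orient $I$ from the endpoint $p$ that $\sigma$ visits first to the other endpoint $p'$, and let $E$ be its $g$-unit tangent. The function $\beta=A(E,\dots,E)$ is real, and $|\beta|\geqslant c/\sqrt2$. Differentiating $\operatorname{Im}\beta=0$ shows that the geodesic curvature $k_I$ of $I$ satisfies $|k_I|\leqslant C|\nabla A|\leqslant C\kappa$.

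Take $Y=Y^u$ if $\beta<0$ and $Y=Y^s$ if $\beta>0$. We claim that $Y=E$ at some point of $I$. This is Poincar\'e's classical contact argument. The arc of $\sigma$ from $p$ to $p'$, followed by the reverse of $I$, is a Jordan curve. Say it bounds a disc on its left, with interior angles $\theta,\theta'\in(0,2\pi)$ at $p,p'$. Since $Y$ has no zeros, the angle from $Y$ to the tangent of this curve increases by $2\pi$ in one circuit. It vanishes along $\sigma$, so along the reverse of $I$ it goes from $\pi-\theta'$ to $\pi+\theta$. It therefore takes the value $\pi$, as claimed. The case of a disc on the right is symmetric.

Let $\varphi$ be the angle from $E$ to $Y$ along $I$, chosen to vanish at the point just found. We have $E=\cos\varphi\,Y-\sin\varphi\,JY$ and $a(Y)=\beta\sin m\varphi$. By \eqref{eq:Y},
\[
\frac{d\varphi}{ds}=\beta\sin m\varphi\,\cos\varphi-r\sin\varphi-k_I .
\]
If $\beta<0$, then $r=r^u\geqslant0$, and the first two terms have sign opposite to $\varphi$ as long as $|\varphi|\leqslant\pi/m$. Integrating forwards, we get $|\varphi(p')|\leqslant\int_I|k_I|\,ds\leqslant C\eta$. If $\beta>0$, then $r=r^s\leqslant0$, and integrating backwards gives $|\varphi(p)|\leqslant C\eta$. Since $Y=\dot\sigma$ at both endpoints, (ii) holds for small $\eta$.
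\end{proof}

\begin{Proposition}\label{prop:key}
Let $\sigma$ be an orbit segment from $p$ to $x$, and let $\mathcal H$ be the union of the flat geodesic segments with both endpoints on $\sigma$. Then
\[
\Bigl|\int L(\dot\sigma)-L(p,x)\Bigr|\leqslant C\Bigl(1+\int_\sigma\kappa+\int_{\mathcal H}\kappa\,d\mathrm{vol}_g\Bigr).
\]
\end{Proposition}

\begin{proof}
We integrate \eqref{eq:var} along $\sigma$. Suppose that a leaf $\Lambda$ through $\sigma(\tau)$ strictly separates $w$ from $\dot\sigma(\tau)$. The flat geodesic from $p$ meets $\Lambda$ only at $\sigma(\tau)$, so $p$ lies on the side of $\Lambda$ into which $\dot\sigma(\tau)$ points. Just before time $\tau$ the orbit is on the other side. Hence it has met $\Lambda$ earlier. It follows that
\[
\Bigl|\int L(\dot\sigma)-L(p,x)\Bigr|\leqslant C\int\max\bigl(n(\Lambda)-1,0\bigr)\,d\nu(\Lambda).
\]
The integrand on the right is the number of chords on $\Lambda$. We count them using Lemma~\ref{lem:chord}.

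A crossing is an endpoint of at most two chords. The crossings with $\kappa\geqslant\eta$ have measure at most $m\eta^{-1}\int_\sigma\kappa$. At a crossing with $\kappa<\eta$ and angle $\vartheta\leqslant\pi/2m$, we have
\[
|\dot\sigma\wedge e|\leqslant\sin\vartheta\leqslant\sin m\vartheta=|a|/|A|_g\leqslant C|a| .
\]
By Lemma~\ref{lem:total}, the chords of types (i) and (ii) thus contribute at most $C(1+\int_\sigma\kappa)$.

The chords on one leaf have disjoint interiors and lie in $\mathcal H$. At most $m$ leaves pass through each point, and $ds\,d\nu\leqslant d\mathrm{vol}_g$ for each of the $m$ local families, because $g_A\leqslant g$. So the chords of type (iii) contribute at most
\[
\eta^{-1}\int\sum_{I\subset\Lambda}\int_I\kappa\,ds\,d\nu(\Lambda)\leqslant m\eta^{-1}\int_{\mathcal H}\kappa\,d\mathrm{vol}_g .\qedhere
\]
\end{proof}

\section{Periodic data and entropy production}

From now on the constants may also depend on a compact subset $\mathcal C$ of Teichm\"uller space. We represent $\mathcal C$ by a compact family of hyperbolic metrics.

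\begin{Theorem}\label{thm:main}
For all $g_0\in\mathcal C$, all holomorphic $A$ of degree $m$ and all $\gamma$,
\[
|T(\gamma)-R(\gamma)-S(\gamma)|+|\chi^u(\gamma)-mcR(\gamma)|+|\chi^s(\gamma)-mcS(\gamma)|\leqslant C|\gamma|_0 .
\]
\end{Theorem}

\begin{proof}
If $A=0$, then $R=S=0$ and $T=\chi^u=\chi^s=|\gamma|_0$. Otherwise put
\[
t=\max|A|_{g_0}^{1/m},\qquad \hat A=A/t^m,\qquad D=1+t .
\]
The pairs $(g_0,\hat A)$ form a compact set. A nonzero holomorphic differential has isolated zeros, so by compactness every path joining points at $g_0$-distance $1$ has $g_{\hat A}$-length at least $1/C$. The distances $d_0$ of $g_0$ and $d_{\hat A}$ of $g_{\hat A}$ on $\tM$ therefore satisfy
\begin{equation}\label{eq:qi1}
C^{-1}(d_0-1)\leqslant d_{\hat A}\leqslant Cd_0 .
\end{equation}
Write $g=e^{2u}g_0$. Then \eqref{eq:vortex} reads
\[
\Delta_{g_0}u=e^{2u}-1-(m-1)|A|^2_{g_0}e^{-2(m-1)u},
\]
and the maximum principle gives $1\leqslant e^u\leqslant CD$. We also have $g\geqslant g_A=t^2g_{\hat A}$. Hence
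\begin{equation}\label{eq:qi2}
C^{-1}D\,(d_0-1)\leqslant d_g\leqslant CD\,d_0 .
\end{equation}

Let $\sigma$ be the lift of the closed orbit, so that $\sigma(\tau+T)=\gamma\sigma(\tau)$. By Proposition~\ref{prop:qg} and \eqref{eq:qi2}, the curve $\tau\mapsto\sigma(D\tau)$ is a quasi-geodesic for $d_0$ with uniform constants. In particular
\begin{equation}\label{eq:T}
C^{-1}D|\gamma|_0\leqslant T\leqslant CD|\gamma|_0 .
\end{equation}
By \eqref{eq:qi1}, the flat geodesics are uniform quasi-geodesics for $d_0$ as well.

Let $\sigma_N$ be the restriction of $\sigma$ to $[0,NT]$. Let $\mathcal H_N$ be the corresponding set in Proposition~\ref{prop:key}, and let $U_N$ be the $1$-neighbourhood of $\sigma_N$ for $g$. By the Morse lemma and $g\geqslant g_0$, both sets lie within $d_0$-distance $C$ of $\sigma_N$. They are therefore covered by $C(1+N|\gamma|_0)$ fundamental domains. By Gauss--Bonnet, the integral of $\kappa$ over a fundamental domain is $2\pi|\chi(M)|$, whatever $A$ is. Thus
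\[
\int_{\mathcal H_N\cup U_N}\kappa\,d\mathrm{vol}_g\leqslant C(1+N|\gamma|_0).
\]

By Lemma~\ref{lem:grad}, the value of $\kappa$ at a point is at most $C$ times its integral over the unit $g$-ball about that point. By Proposition~\ref{prop:qg}, the orbit spends time at most $C$ in any unit ball. It follows that
\[
\int_{\sigma_N}\kappa\leqslant C\int_{U_N}\kappa\,d\mathrm{vol}_g\leqslant C(1+N|\gamma|_0).
\]
We insert these bounds in Proposition~\ref{prop:key}, divide by $N$ and let $N\to\infty$. Using \eqref{eq:stable}, we obtain
\[
\Bigl|\int_0^TL(\dot\sigma)-L(\gamma)\Bigr|+\int_0^T\kappa\leqslant C|\gamma|_0\qquad\text{for }L=R,S .
\]
The theorem now follows from \eqref{eq:onorbit}.
\end{proof}

\begin{Corollary}
Let $A\neq0$. As $t\to\infty$, the thermostat of $t^mA$ has $h_{\rm top}=h_A/t+O(t^{-2})$ and $e=mc+O(t^{-1})$. For $t\geqslant0$ the range of $e$ is $[0,mc)$.
\end{Corollary}

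\begin{proof}
Replacing $A$ by $t^mA$ multiplies $R$ and $S$ by $t$. By Theorem~\ref{thm:main} and \eqref{eq:T},
\[
T_t=t\,(R+S)\bigl(1+O(1/t)\bigr),\qquad \chi^u_t+\chi^s_t=\bigl(mc+O(1/t)\bigr)T_t ,
\]
uniformly in $\gamma$. The first relation gives the formula for $h_{\rm top}$, which is the growth rate of the periods.

The flow is transitive and Anosov, so periodic measures are dense among the invariant ones. The second relation then gives $\int(r^u-r^s)\,d\mu=mc+O(1/t)$ for the SRB measure. By Pesin's formula, $\int r^u\,d\mu$ is the entropy of $\mu$, so it is $O(1/t)$. Hence
\[
e=-\int(r^u+r^s)\,d\mu=mc+O(1/t).
\]
For every $t$ we have $e=-m\int b\,d\mu<mc$ by \eqref{eq:ab}, and $e\geqslant0$ by \cite{Ru}. Finally, $e$ depends continuously on $t$ and vanishes at $t=0$.
\end{proof}

\section{Comparison with Hitchin representations}

Fix $g_0$ and $A\neq0$. Let $\phi$ be one of the Higgs fields described in the introduction, of rank $n=m$, or of rank $n=m+1$ with $m$ even. For a tangent vector $v$, let $\nu_1(v)\geqslant\dots\geqslant\nu_n(v)$ be twice the real parts of the eigenvalues of $-\phi(v)$. These numbers are distinct unless $v$ lies on a special line. Each $\nu_j$ is therefore linear on the sectors, and is a linear combination of $R$ and $S$. This defines $\nu_j(\gamma)$.

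\begin{Theorem}\label{thm:hitchin}
Let $1\leqslant j<m$ if $n=m$, and $1\leqslant j<m/2$ if $n=m+1$. Put $C_j=\frac4{mc}\sin\frac\pi m\sin\frac{j\pi}m$. For every $\gamma$, the difference $\lambda_j^t(\gamma)-\lambda^t_{j+1}(\gamma)$ equals $C_j\chi^u_t(\gamma)+o(t)$ if $j$ is odd, and $C_j\chi^s_t(\gamma)+o(t)$ if $j$ is even.
\end{Theorem}

\begin{proof}
On $e_+$ the ordered values of $\nu_j$ are $2$, then $2\cos\frac{2\pi}m$ twice, and so on. On $e_-$ they are $2\cos\frac\pi m$ twice, then $2\cos\frac{3\pi}m$ twice, and so on. So $\nu_j-\nu_{j+1}$ equals $4\sin\frac\pi m\sin\frac{j\pi}m$ times $R$ for odd $j$, and the same constant times $S$ for even $j$. Now combine Theorem~\ref{thm:main} with Proposition~\ref{prop:wkb} below.
\end{proof}

\begin{Proposition}\label{prop:wkb}
For every $\gamma$ and $j$ we have $\lambda^t_j(\gamma)/t\to\nu_j(\gamma)$ as $t\to\infty$.
\end{Proposition}

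We use three known facts. The flat connection is $\nabla^t+t(\phi+\phi^*)$, where the Chern connection $\nabla^t$ and the adjoint refer to the harmonic metric of $t\phi$.

\begin{itemize}
\item[(a)] The norm of $\phi$ is bounded on $M$, uniformly for $t\geqslant1$. On compact sets without zeros, the eigenprojections $\pi_j$ of $\phi$ satisfy $\pi_j-\pi_j^*\to0$ and $\nabla^t\pi_j\to0$ \cite[Section 2]{Moc}; see also \cite{CL}.
\item[(b)] There is an equivariant curve $\xi$ from $\partial\tM$ to the full flags in the space of flat sections \cite{Lab}. At an endpoint of a periodic line, $\xi^k$ consists of the $k$-dimensional space of sections that decay fastest towards that endpoint. Choose a generator of the top exterior power of each $\xi^k(x)$, denoted by the same symbol, and put $\langle x,y\rangle=|\xi^k(x)\wedge\xi^{n-k}(y)|$. If $x,x',y',y$ are in cyclic order, then by \cite{MZ}
\begin{equation}\label{eq:cross}
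\langle x,y'\rangle\langle x',y\rangle\geqslant\langle x,y\rangle\langle x',y'\rangle .
\end{equation}
\item[(c)] The vectors tangent to closed flat geodesics that avoid the zeros are dense in the unit tangent bundle. This is the theorem of \cite{BGKT,Vor}, applied to the branched cover on which $q$ has an $m$-th root.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:wkb}]
Fix $k$ and write $N_k=\nu_1+\dots+\nu_k$. We show that $(\lambda_1^t+\dots+\lambda_k^t)/t\to N_k(\gamma)$.

Along a path, the logarithm of the norm of a flat $k$-vector grows at most as fast as the sum of the $k$ largest eigenvalues of the Hermitian operator $-t(\phi+\phi^*)$. We integrate along the closed flat geodesic. By (a) and dominated convergence, the upper limit is at most $N_k(\gamma)$.

Next consider a closed flat geodesic which avoids the zeros. By (a), it carries a periodic and nearly orthonormal eigenframe in which flat sections satisfy
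\[
\dot s=t\bigl(\operatorname{diag}(\nu_1,\dots,\nu_n)+o(1)\bigr)s ,
\]
with constant $\nu_j$. The usual invariant cone argument gives the proposition for such a class. Suppose moreover that the direction is not special, and let $x,y$ be the backward and forward endpoints of a lift. Then, along the lift, $\xi^k(x)$ and $\xi^{n-k}(y)$ are within $o(1)$ of the spans of the first $k$ and the last $n-k$ frame vectors. In particular they are nearly orthogonal, and $\log|\xi^k(x)|$ grows at the rate $t(N_k+o(1))$.

It remains to prove the lower bound when every flat axis of $\gamma$ contains zeros. Let $o_i$, $i\in\mathbb Z$, be the consecutive zeros on an axis, with $\gamma o_i=o_{i+P}$. Let $\pi+\theta_i$ and $\pi+\theta'_i$ be the angles on the left and on the right at $o_i$. Then $\theta_i,\theta'_i\geqslant0$ and $\theta_i+\theta_i'>0$. Neither sequence vanishes identically, since otherwise there would be a parallel axis without zeros. Hence there are arbitrarily small $P$-periodic numbers $\varepsilon_i>0$ with
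\begin{equation}\label{eq:eps}
-\theta'_i<\varepsilon_{i+1}-\varepsilon_i<\theta_i .
\end{equation}
For instance, take the increments to be a small multiple of $\theta_i/\sum\theta_l-\theta'_i/\sum\theta'_l$, with sums over one period.

By (c), after perturbing the $\varepsilon_i$ we can choose a $\gamma$-invariant family of lines $\Lambda_i$ as follows. Each $\Lambda_i$ is a lift of a closed flat geodesic which avoids the zeros and has non-special direction. It crosses $[o_{i-1},o_i]$ near its midpoint, from right to left, at the angle $\varepsilon_i$.

The lines $\Lambda_i$ and $\Lambda_{i+1}$ are disjoint. Indeed, if they met on the left, they would bound with the axis a quadrilateral having angles $\varepsilon_i$, $\pi+\theta_i$, $\pi-\varepsilon_{i+1}$ and a fourth positive angle. By \eqref{eq:eps} the sum would exceed $2\pi$, contradicting Gauss--Bonnet. The right side is symmetric. So the backward endpoints $x_i$ advance along one arc of $\partial\tM$, and the forward endpoints $y_i$ advance along the other. Thus \eqref{eq:cross} gives
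\begin{equation}\label{eq:step}
\langle x_1,y_{i+1}\rangle\,\langle x_{i+1},y_i\rangle\geqslant\langle x_1,y_i\rangle\,\langle x_{i+1},y_{i+1}\rangle .
\end{equation}
If two of the endpoints coincide, this is an equality.

Write $|x|_i$ and $|y|_i$ for the norms of $\xi^k(x)$ and $\xi^{n-k}(y)$ at $o_i$. By (a), moving the base point a $g_0$-distance $d$ changes the logarithm of such a norm by at most $Ctd$. Fix $\delta>0$. If the $\varepsilon_i$ are small enough, $\Lambda_i$ passes very near $o_{i-1}$ and $o_i$. The estimates along $\Lambda_i$ then give, for large $t$ and by periodicity for all $i$,
\[
\langle x_i,y_i\rangle\geqslant e^{-\delta t}|x_i|_i\,|y_i|_i,\qquad
|x_i|_i\geqslant e^{t(N_k(o_{i-1},o_i)-\delta)}|x_i|_{i-1}.
\]
We also have the trivial bound $\langle x_{i+1},y_i\rangle\leqslant|x_{i+1}|_i\,|y_i|_i$. Put $G_i=\langle x_1,y_i\rangle/|y_i|_i>0$. Then \eqref{eq:step} yields
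\[
G_{i+1}\geqslant G_i\,e^{t(N_k(o_i,o_{i+1})-2\delta)} .
\]
Since $G_i\leqslant|x_1|_i$, the flat $k$-vector $\xi^k(x_1)$ grows along the axis at an exponential rate of at least $t(N_k(\gamma)-2P\delta)$ per period. This rate is at most $\lambda_1^t+\dots+\lambda_k^t$. As $\delta$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
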